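\documentclass[aps,preprint,prd]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A cosmologically viable eV sterile neutrino model without light bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Short-baseline and $\beta$-decay experiments keep searching for a sterile neutrino near 1 eV, but in standard cosmology the mixings within their reach overproduce this state. Secret interactions among sterile neutrinos tend to postpone the production or to spoil free streaming. The other known remedies call for an ultralight condensate, a light hidden sector, a large lepton asymmetry or MeV-scale reheating. In this work we build a renormalizable low-scale seesaw model in which the secret interaction belongs to the \emph{active} neutrinos and is carried by scalars of mass 150 MeV. This interaction has Fermi strength, yet it enlarges the thermal potential by five to six orders of magnitude, with the sign that suppresses mixing. We derive a closed-form upper bound on the relic abundance that includes on-shell scalars and the level crossing. A flavour sextet of scalars minimizes the collision rate at a given potential. For $m_4=1$ eV it gives $\Delta N_{\rm eff}\le0.49|U_{e4}|^2+0.13(|U_{\mu4}|^2+|U_{\tau4}|^2)$, with coefficients 1400 and 7000 times smaller than the standard ones. Mixings $|U_{\alpha4}|^2=10^{-2}$ in all three flavours then satisfy current nucleosynthesis, CMB and DESI limits. The sterile neutrino is the only new particle lighter than the pion, neutrinos stream freely, and the thermal history is standard.
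\end{abstract}

\maketitle

\section{Introduction}

Whether a fourth neutrino exists near the eV scale is still an experimental question. The LSND, MiniBooNE and gallium anomalies motivated it \cite{anomalies}. MicroBooNE and KATRIN now disfavour the simplest $3+1$ explanation of those anomalies \cite{null}, and the search has moved to smaller mixings. Such a state also arises in the type I seesaw mechanism whenever one right-handed neutrino is light \cite{lowseesaw}.

Cosmology, on the other hand, seems to forbid any discovery in these experiments. Planck, ACT, SPT and DESI data limit the effective sterile mass to $m_{\rm eff}<0.039$--$0.076$ eV, depending on the assumptions about the active neutrinos \cite{cheng}. For a mass of 1 eV this means squared mixings below about $10^{-4}$.

Pires \cite{pires} addressed the conflict with a low-scale seesaw model containing a sub-eV pseudoscalar coupled to the sterile neutrinos. Its viability rested on the parameter range proposed in Ref.~\cite{pseudo}, and the relic abundance was not computed. In that scenario the pseudoscalar and the sterile neutrino form a fluid at recombination, which CMB data constrain \cite{pseudo2}.

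Here we keep the two ingredients of Ref.~\cite{pires}, a low-scale seesaw and a scalar secret interaction, but give the interaction to the active neutrinos and make its mediator heavy. We bound the sterile abundance analytically and find it smaller than the squared mixing angle. To our knowledge this is the first secret-interaction model that meets present limits at mixings of order $10^{-2}$ with no additional light particle and no special initial state. The model removes the cosmological objection to an eV sterile neutrino. It does not resolve the disagreements among laboratory experiments.

\section{The model}

\subsection{eV sterile neutrino and cosmology}

Consider a CP-symmetric plasma at temperature $T$, with no initial sterile population. Write $y=p/T$, $f=1/(e^y+1)$ and $\Delta=m_4^2/2p$. To second order in the mixing, the sterile distribution at fixed $y$ obeys \cite{DW,ALS}
\begin{equation}
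\frac{df_s}{dt}=\sum_\alpha|U_{\alpha4}|^2R_\alpha\,(f-f_s),\qquad
R_\alpha=\frac{\Delta^2\,\Gamma_\alpha}{(\Delta-V_\alpha)^2+\Gamma_\alpha^2/4}.
\label{kin}
\end{equation}
Here $V_\alpha$ and $\Gamma_\alpha$ are the potential and the relaxation rate of $\nu_\alpha$. The expansion rate is $H=T^2/M_*$, with $M_*=2.243\times10^{27}$ eV for $g_*=10.75$. We measure the sterile population by
\begin{equation}
\chi=\frac{\int y^2f_s\,dy}{\int y^2f\,dy},\qquad
\Delta N_{\rm eff}=\frac{\int y^3f_s\,dy}{\int y^3f\,dy},\qquad
m_{\rm eff}=m_4\,\chi .
\label{obs}
\end{equation}

When all mediators are heavy compared with $T$, the potential and the rate have the form
\begin{equation}
V=-b\,pT^4,\qquad \Gamma=\frac{7\pi}{1440}\,c\,G_F^2\,pT^4 .
\label{contact}
\end{equation}
Set $\xi=\sqrt{2b}\,yT^3/m_4$, so that $|V|/\Delta=\xi^2$. Using $\int_0^\infty d\xi/(1+\xi^2)^2=\pi/4$, we get
\begin{equation}
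\int\frac{dT}{HT}\,\frac{\Delta^2\Gamma}{(\Delta+|V|)^2}
=\frac{7\pi^2}{17280}\,\frac{c\,G_F^2M_*m_4}{\sqrt{2b}} .
\label{master}
\end{equation}
In the standard model $b_e=1.09\times10^{-44}\,{\rm eV}^{-4}$ and $b_{\mu,\tau}=3.05\times10^{-45}\,{\rm eV}^{-4}$ \cite{NR}. The rate coefficients, derived below, are $c_e=84.7$ and $c_{\mu,\tau}=60.0$. Hence, as long as $\chi\ll1$,
\begin{equation}
\chi_{\rm SM}\simeq\left[700\,|U_{e4}|^2+940\,(|U_{\mu4}|^2+|U_{\tau4}|^2)\right]\frac{m_4}{\rm eV},
\label{SM}
\end{equation}
in agreement with Ref.~\cite{DV}.

Several ways of lowering this number are known. A vector interaction among sterile neutrinos delays production \cite{secret}, but the sterile state is then produced later, in conflict with data \cite{discord}. An ultralight scalar condensate can make the sterile neutrino heavy at early times \cite{ultralight}. This can give very small abundances, at the price of an extremely light field with a large initial displacement. A late phase transition needs further light states \cite{vecchi}. A large lepton asymmetry \cite{FV} or reheating at a few MeV \cite{lowT} changes the initial state of the plasma.

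Our starting point is that $b$ and $c$ in Eq.~(\ref{master}) scale differently. A mediator with coupling $\lambda$ and mass $M$ changes the scattering amplitude by $\lambda^2/M^2$, whereas it changes $b$ by $\lambda^2/M^4$. If $\lambda^2/M^2\sim G_F$, collisions stay at their weak size while $b$ grows by $m_Z^2/M^2$. The yield then falls by $M/m_Z$.

The sign also matters. The potential of a heavy mediator is negative. Acting on the sterile neutrino it drives the two levels together, but acting on the active ones it drives them apart. The danger lies at $T\sim M/10$, where the mediator is produced on shell and $V$ changes sign. That epoch needs a separate calculation.

Parts of this idea have appeared before. A thermal background of light Majorons was used to suppress active-sterile mixing in Ref.~\cite{babu}. Heavy mediators coupled to active neutrinos were introduced in Refs.~\cite{dGSTZ} to \emph{enhance} the production of keV dark matter, and we use the same kinetic framework. Ref.~\cite{benso} found that contact self-interactions can move the keV yield in either direction. What we add is the window in which an eV state is hidden, a bound covering the on-shell epoch, and the flavour structure that makes the effect largest.

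\subsection{The mechanism}

We add to the standard model right-handed neutrinos $N_i$, complex singlets $\Phi_{\alpha\beta}$ and hypercharge-one triplets $\Xi_{\alpha\beta}$. Both scalars are symmetric in their flavour indices and carry lepton number $-2$. They transform as conjugate sextets of the $U(3)$ that rotates the doublets $L_\alpha$. This symmetry is broken only by the charged-lepton Yukawa couplings and by the seesaw sector. In two-component notation,
\begin{align}
-{\cal L}\supset{}&\Big[Y_{D\,\alpha i}\,L_\alpha HN_i+\tfrac12M_iN_iN_i
+\tfrac12Y_T\,L_\alpha^Ti\sigma_2\,\Xi_{\alpha\beta}L_\beta
+k\,\Phi_{\alpha\beta}\,H^Ti\sigma_2\,\Xi_{\alpha\beta}^\dagger H+{\rm H.c.}\Big]\nonumber\\
&+m_0^2\,\Phi_{\alpha\beta}^*\Phi_{\alpha\beta}+M_\Xi^2\,{\rm Tr}\,\Xi_{\alpha\beta}^\dagger\Xi_{\alpha\beta}.
\label{lag}
\end{align}
The remaining quartic couplings are chosen so that $\Phi=\Xi=0$ in the tree-level vacuum, and we neglect $|\Phi|^2|H|^2$. The singlet-triplet portal is a known completion of neutrino self-interactions \cite{portal}. We use it here with a sextet flavour structure.

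Let $M_1\simeq m_4$ be at the eV scale and let the other $M_i$ lie between 10 and 100 GeV. With $m_D=Y_Dv/\sqrt2$ and $v=246$ GeV, the seesaw gives
\begin{equation}
(m_\nu)_{\alpha\beta}=-\frac{m_{D\alpha1}m_{D\beta1}}{m_4}-\sum_{i>1}\frac{m_{D\alpha i}m_{D\beta i}}{M_i},
\qquad |U_{\alpha4}|=\frac{|m_{D\alpha1}|}{m_4}.
\end{equation}
With three heavy singlets the sum is an arbitrary symmetric matrix, so any small $U_{\alpha4}$ is compatible with the measured $m_\nu$. Three singlets in total suffice if, for example, $N_1$ generates the solar mass $m_2=8.6$ meV and the heavy pair generates the rest. Then $|U_{\alpha4}|^2=(m_2/m_4)|U_{\alpha2}|^2$, which for $m_4=1$ eV is
\begin{equation}
|U_{e4}|^2=2.6\times10^{-3},\qquad |U_{\mu4}|^2+|U_{\tau4}|^2=6.0\times10^{-3}.
\label{seesawpoint}
\end{equation}
The heavy singlets decay long before nucleosynthesis.

After electroweak symmetry breaking, $\Phi$ mixes with $\Xi^0$ through the angle $\vartheta=kv^2/2M_\Xi^2$. This leaves six light complex scalars with $M^2=m_0^2-\vartheta^2M_\Xi^2$. Up to an overall sign, their coupling is $-\frac12g\,\Phi_{\alpha\beta}\nu_\alpha\nu_\beta+{\rm H.c.}$ with $g=Y_T\vartheta$. It is useful to write this in a form valid for any set of degenerate scalars $\phi_a$:
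\begin{equation}
{\cal L}=-\tfrac12\sum_ag^a_{\alpha\beta}\,\phi_a\,\nu_\alpha\nu_\beta+{\rm H.c.},\qquad
\sum_ag^ag^{a\dagger}=\lambda^2\,\mathbf 1,\qquad x\equiv\frac{\lambda^2}{G_FM^2}.
\label{eff}
\end{equation}
For the sextet,
\begin{equation}
\sum_ag^a_{\alpha\beta}g^{a*}_{\gamma\delta}=\frac{g^2}{2}P_{\alpha\beta,\gamma\delta},\qquad
P_{\alpha\beta,\gamma\delta}=\delta_{\alpha\gamma}\delta_{\beta\delta}+\delta_{\alpha\delta}\delta_{\beta\gamma},
\end{equation}
so that $\lambda^2=2g^2$. We also consider a minimal variant with a single scalar and $g_{\alpha\beta}=\lambda\,\delta_{\alpha\beta}$. Our benchmarks are
\begin{align}
\text{sextet:}&\quad M=150\ {\rm MeV},\quad x=8\sqrt2,\quad\lambda=1.7\times10^{-3},\nonumber\\
\text{single scalar:}&\quad M=150\ {\rm MeV},\quad x=4,\quad\lambda=1.0\times10^{-3}.
\label{bench}
\end{align}
The first follows from $M_\Xi=2$ TeV, $Y_T=0.5$ and $k=0.32$. The scalars have widths of order 1 eV, so they remain in equilibrium with the neutrinos at all relevant temperatures.

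\subsection{Reconciliation with cosmology}

We first obtain the self-energy due to the scalars and bound its real part. We then compute the collision rate and integrate Eq.~(\ref{kin}).

\paragraph*{Self-energy.}
Let a neutrino of four-momentum $P$ scatter forward on a bath particle of four-momentum $K=(E,\mathbf k)$, and put $X=2P\cdot K$. Neutrino and $\phi^*$ targets each give the amplitude $\lambda^2X/(M^2-X)$. Antineutrino and $\phi$ targets each give $-\lambda^2X/(M^2+X)$. Define
\begin{equation}
z=\frac{X}{4pT},\qquad w=\frac{M^2}{4pT}.
\end{equation}
The sum over particles and antiparticles is then $2\lambda^2z^2/(w^2-z^2)$, for fermions and bosons alike.

At fixed $z$ the target energy is at least $Tz$ for a neutrino and $T(z+yw/z)$ for a scalar. Integrating over the angle and the energy turns the measure $d^3k\,f_{F,B}/[(2\pi)^32E]$ into $(T^2/4\pi^2)\,\ell_{F,B}(z)\,dz$, where
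\begin{equation}
\ell_F(z)=\ln(1+e^{-z}),\qquad \ell_B(z)=-\ln(1-e^{-z-yw/z}).
\end{equation}
Multiplying by $-1/2p$ gives the flavour-universal one-loop result
\begin{equation}
V_\phi-\frac i2\Gamma_\phi=-\frac{\lambda^2T}{4\pi^2y}\int_0^\infty\frac{z^2\,\ell(z)\,dz}{w^2-z^2-i0},
\qquad \ell=\ell_F+\ell_B .
\label{self}
\end{equation}
Its imaginary part is the rate of decays and inverse decays,
\begin{equation}
\Gamma_\phi=\frac{\lambda^2T}{4\pi y}\,w\,\ell(w).
\label{Gphi}
\end{equation}
At high temperature $V_\phi\to\lambda^2T^2/16p$. At low temperature we use $I\equiv\int_0^\infty z^2\ell_F\,dz=7\pi^4/360$ and find that $V_\phi$ tends to
\begin{equation}
V_0=-\frac{7\pi^2}{1440}\frac{\lambda^2T}{yw^2}=-b\,pT^4,\qquad b=\frac{7\pi^2\lambda^2}{90M^4}.
\label{V0}
\end{equation}
Both limits agree with Ref.~\cite{dGSTZ}. At the sextet benchmark $b=4.5\times10^{-39}\,{\rm eV}^{-4}$.

\paragraph*{A bound on the potential.}
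We now show that, for every momentum,
\begin{equation}
V_\phi\le0.95\,V_0<0\qquad\text{whenever}\qquad w\ge w_0\equiv8\ln2 .
\label{lemma}
\end{equation}
Let $J_F$ and $J_B$ be the principal values of the integral in Eq.~(\ref{self}) with $\ell_F$ and $\ell_B$. We need $w^2(J_F+J_B)\ge0.95\,I$. The substitution $z=we^{\pm t}$ gives
\begin{equation}
{\rm P}\!\!\int_0^\infty\frac{F(z)\,dz}{w^2-z^2}
=\frac1{2w}\int_0^\infty\frac{F(we^{-t})-F(we^{t})}{\sinh t}\,dt .
\label{fold}
\end{equation}

For the fermions, $w^2J_F-I$ is the left side of Eq.~(\ref{fold}) with $F=z^4\ell_F$. In terms of $n=1/(e^z+1)\le1/2$ we have $\ell_F'=-n$ and, by convexity, $\ell_F=-\ln(1-n)\le2n\ln2$. Thus $-\ell_F'/\ell_F\ge1/(2\ln2)$, and
\begin{equation}
\frac{F(we^{-t})}{F(we^t)}\ge\exp\left(-8t+\frac{w\sinh t}{\ln2}\right)\ge1\qquad(w\ge w_0).
\end{equation}
Therefore $w^2J_F\ge I$.

For the bosons, take $F=z^2\ell_B$. At $z=we^t$ we have $\ell_B=-\ln(1-e^{-\epsilon})$ with $\epsilon(t)=we^t+ye^{-t}$. There are two cases.

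If $y\le w-2$, then $\epsilon(t)-\epsilon(-t)=2(w-y)\sinh t\ge4t$ for $t\ge0$. Since $e^\epsilon\ell_B$ decreases with $\epsilon$, it follows that $F(we^{-t})/F(we^t)\ge e^{-4t+\epsilon(t)-\epsilon(-t)}\ge1$. Hence $J_B\ge0$.

If $y>w-2$, then $\epsilon\ge2\sqrt{yw}\ge\epsilon_0\equiv2\sqrt{w(w-2)}$. We use $\ell_B\le1/(e^\epsilon-1)$ and $d\epsilon/dt=2z-\epsilon$, and maximize over $z$:
\begin{equation}
\frac{dF}{dt}\le\frac{z^2(2+\epsilon-2z)}{e^\epsilon-1}
\le\frac{(2+\epsilon)^3}{27(e^\epsilon-1)}
\le\frac{(2+\epsilon_0)^3}{27(e^{\epsilon_0}-1)} .
\end{equation}
Inserting this in Eq.~(\ref{fold}), with $\int_0^\infty t\,dt/\sinh t=\pi^2/4$, gives
\begin{equation}
-w^2J_B\le\frac{\pi^2w}{108}\,\frac{(2+\epsilon_0)^3}{e^{\epsilon_0}-1}.
\end{equation}
The right side decreases for $w\ge w_0$. At $w_0$, where $\epsilon_0=8.868$, it equals $0.092<0.05\,I$. This proves Eq.~(\ref{lemma}). The weak thermal potential is also negative, so the total $V_\alpha$ obeys the same inequality.

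\paragraph*{Two-body collisions.}
For $s\ll M^2$ the amplitude for $\nu_\alpha\nu_\beta\to\nu_\gamma\nu_\delta$ is $G_F\,s\,A_{\alpha\beta,\gamma\delta}$, where
\begin{equation}
A_{\alpha\beta,\gamma\delta}=\frac{1}{G_FM^2}\sum_ag^a_{\alpha\beta}g^{a*}_{\gamma\delta}-2\sqrt2\,P_{\alpha\beta,\gamma\delta}.
\label{A}
\end{equation}
Scalar exchange is attractive and $Z$ exchange is repulsive, so they interfere destructively.

Without Pauli blocking, a squared amplitude $G_F^2s^2$ on one thermal fermion species gives the loss rate
\begin{equation}
\frac1{2p}\int\frac{d^3k\,f_F}{(2\pi)^32k}\,\frac{G_F^2s^2}{8\pi}=\frac{7\pi}{1440}G_F^2\,pT^4 .
\end{equation}
A squared amplitude $G_F^2t^2$ or $G_F^2u^2$ gives one third of this. The $\nu\nu$ channels therefore carry weight $1/2$, from the identical final particles, and the crossed $\nu\bar\nu$ channels carry weight $1/3$. Scattering on $e^\pm$ and annihilation into $e^+e^-$ add $32(g_L^2+g_R^2)(1+\frac13+\frac13)$. Here $g_R=\sin^2\theta_W=0.231$, and $g_L=g_R+\frac12$ for $\nu_e$ while $g_L=g_R-\frac12$ for $\nu_{\mu,\tau}$. The unblocked loss rate $\Gamma^0_\alpha$ thus has the form (\ref{contact}) with
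\begin{equation}
c_e=c_\nu+31.4,\qquad c_{\mu,\tau}=c_\nu+6.71,\qquad
c_\nu=\frac56\sum_{\beta\gamma\delta}|A_{\alpha\beta,\gamma\delta}|^2 .
\label{c}
\end{equation}
For our two models,
\begin{equation}
c_\nu^{\rm sextet}=\frac5{12}(x-8\sqrt2)^2,\qquad
c_\nu^{\rm single}=\frac56(3x^2-8\sqrt2\,x+64).
\end{equation}
At $x=0$ both give the standard value $160/3$.

No set of scalars obeying Eq.~(\ref{eff}) has a smaller $c_\nu$ than the sextet. At fixed $\alpha$, sums over $\beta,\gamma,\delta$ give $\sum P^2=8$ and $\sum AP=2(x-8\sqrt2)$. The Cauchy--Schwarz inequality then yields
\begin{equation}
c_\nu\ge\frac5{12}(x-8\sqrt2)^2,
\end{equation}
with equality when $A\propto P$. At $x=8\sqrt2$ the sextet cancels the neutrino-neutrino contact amplitude completely, while its potential (\ref{V0}) remains.

\paragraph*{The abundance.}
Write $\Gamma_\alpha=\Gamma_\phi+\Gamma^{(2)}_\alpha$, where the second term is due to two-body collisions. By detailed balance, $f\,\Gamma_\alpha^{(2)}$ equals $e^{-y}$ times the Pauli-blocked loss rate. Hence $f\,\Gamma^{(2)}_\alpha\le e^{-y}\,\Gamma^0_\alpha$. We drop $f_s$ on the right of Eq.~(\ref{kin}), which can only increase the result, and use
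\begin{equation}
R_\alpha\le\frac{4\Delta^2}{\Gamma_\phi}\quad(w<w_0),\qquad
R_\alpha\le\frac{\Delta^2\Gamma_\phi}{(0.95\,V_0)^2}+\frac{\Delta^2\Gamma^{(2)}_\alpha}{(\Delta+0.95|V_0|)^2}\quad(w\ge w_0).
\label{split}
\end{equation}
The first inequality holds for any value of $V_\alpha$, so it covers the level crossing. The second follows from Eq.~(\ref{lemma}).

At fixed $y$ we have $T=M/(2\sqrt{yw})$ and $dt=dw/(2wH)$. Define $Q=m_4^4M_*/(\lambda^2M^5)$. Using $1/\ell(w)\le e^w+1$, the region $w<w_0$ contributes
\begin{equation}
\int f\,\frac{4\Delta^2}{\Gamma_\phi}\,dt
=64\pi\,Q\,y^{3/2}f\int_0^{w_0}\frac{\sqrt w\,dw}{\ell(w)}
\le1.24\times10^5\,Q\,y^{3/2}e^{-y}.
\label{early}
\end{equation}
In the last step we bounded the integral by $\sqrt{w_0}\,(255+w_0)$.

For $w\ge w_0$ we have $f\,\ell(w)\le\frac{256}{255}e^{-w-y}$. With $\int_{w_0}^\infty w^{13/2}e^{-w}dw=1396.3$, the on-shell term contributes
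\begin{equation}
\int\frac{f\,\Delta^2\Gamma_\phi}{(0.95\,V_0)^2}\,dt
=\left(\frac{1440}{0.95\cdot7\pi^2}\right)^2\frac{Q\,y^{3/2}f}{\pi}\int_{w_0}^\infty w^{13/2}\ell(w)\,dw
\le2.15\times10^5\,Q\,y^{3/2}e^{-y}.
\label{late}
\end{equation}

The remaining term of Eq.~(\ref{split}), multiplied by $f$ and integrated, is at most $e^{-y}$ times Eq.~(\ref{master}) with $b\to0.95\,b$. We add the three pieces and set $\hat m=m_4/{\rm eV}$ and $\hat M=M/(100\ {\rm MeV})$:
\begin{equation}
f_s(y)\le e^{-y}\sum_\alpha|U_{\alpha4}|^2
\left[0.0296\,\frac{c_\alpha\hat m\hat M}{\sqrt x}+0.66\,\frac{\hat m^4\,y^{3/2}}{x\hat M^7}\right].
\end{equation}
The moments (\ref{obs}) now give our main result:
\begin{align}
\chi&\le\sum_\alpha|U_{\alpha4}|^2\left[0.033\,\frac{c_\alpha\hat m\hat M}{\sqrt x}+4.3\,\frac{\hat m^4}{x\hat M^7}\right],\label{mainchi}\\
\Delta N_{\rm eff}&\le\sum_\alpha|U_{\alpha4}|^2\left[0.032\,\frac{c_\alpha\hat m\hat M}{\sqrt x}+6.1\,\frac{\hat m^4}{x\hat M^7}\right].\label{mainN}
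\end{align}
The first term favours a light mediator and the second a heavy one. At fixed $x$ the best mass scales as $m_4^{3/8}$, and it lies between about 120 and 160 MeV for $m_4=1$ eV. For this $m_4$ the benchmarks (\ref{bench}) give
\begin{equation}
\chi,\ \Delta N_{\rm eff}\le
\begin{cases}
0.49\,|U_{e4}|^2+0.13\,(|U_{\mu4}|^2+|U_{\tau4}|^2)&\text{(sextet)},\\
2.3\,|U_{e4}|^2+1.7\,(|U_{\mu4}|^2+|U_{\tau4}|^2)&\text{(single scalar)}.
\end{cases}
\label{numbers}
\end{equation}
These coefficients should be compared with 700 and 940 in Eq.~(\ref{SM}). Even starting the standard integral abruptly at $T=5$ MeV, to mimic very low reheating, gives about 50 for the electron flavour.

The cancellation in Eq.~(\ref{A}) does not have to be accurate. The bound (\ref{mainchi}) is convex in $x$. Evaluating it at $x=4\sqrt2$ and $x=16\sqrt2$ shows that the sextet keeps $\chi<\sum_\alpha|U_{\alpha4}|^2$ over this whole interval, for the same $M$ and $m_4$.

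\begin{table}[t]
\begin{tabular}{lcccccc}
\hline\hline
Scalars&$m_4$ (eV)&$|U_{e4}|^2$&$|U_{\mu4}|^2+|U_{\tau4}|^2$&$\chi$&$\Delta N_{\rm eff}$&$m_{\rm eff}$ (meV)\\
\hline
sextet&1.0&0.0026&0.006&0.0021&0.0021&2.1\\
sextet&1.4&0.0020&0.009&0.0035&0.0039&4.9\\
sextet&1.0&0.0100&0.020&0.0075&0.0075&7.5\\
single&1.0&0.0026&0.006&0.017&0.017&17\\
\hline\hline
\end{tabular}
\caption{The last three columns are upper bounds at the benchmarks (\ref{bench}). The first and last rows use Eq.~(\ref{seesawpoint}). The second row uses the mass and mixing of Ref.~\cite{pires}. Without the scalars, $\nu_4$ would thermalize in every row.}
\label{tab}
\end{table}

Table~\ref{tab} lists some examples. All of them satisfy the strongest mass limit of Ref.~\cite{cheng}, $m_{\rm eff}<39$ meV, and its limit $\Delta N_{\rm eff}<0.088$ for a standard active background. Neutrino self-scattering is no stronger than weak, so free streaming begins at the usual MeV temperatures.

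Nucleosynthesis is also sensitive to a fractional depletion $\delta$ of $\nu_e$. The usual approximate formula \cite{DV}, linearized, is $\Delta N^{\rm BBN}\simeq\Delta N_{\rm eff}+6.1\,\delta$. In the worst case every sterile neutrino removes one $\nu_e$, so $\delta\le\chi$. The sextet rows then have $\Delta N^{\rm BBN}\le0.055$, within two standard deviations of the measured $N_{\rm eff}=2.941\pm0.092$ \cite{bbn}. For the last row this worst case gives $0.12$, which is too crude to settle the question.

\paragraph*{Accuracy.}
Equations (\ref{mainchi}) and (\ref{mainN}) are strict consequences of Eq.~(\ref{kin}) with the one-loop self-energy, the contact rates and $H=T^2/M_*$. The corrections to these inputs have only been estimated, as follows.

(i) Higher orders in the mixing, the active masses, the electron mass and the variation of $g_*$ are effects of a few per cent.

(ii) Collisional production peaks near $\xi=1$, which for the sextet means $T_*\simeq1.5$ MeV at $y=3$. There $w\simeq800$, so the contact amplitude is accurate to about one per cent of $G_Fs$. Above $T_*$ the integrand falls as $T^{-9}$.

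(iii) Helicity-flipping production is not screened by $V$, but it carries a factor $m_4^2/p^2$. Its yield is at most of order $\lambda^2m_4^2M_*/M^3\simeq2\times10^{-3}$ times the squared mixing.

(iv) A neutrino asymmetry $\delta n$ shifts $V$ by $\pm\kappa G_F\delta n$, where $\kappa$ is fixed by the forward elements of $A$. It vanishes at the sextet benchmark. Elsewhere, linearizing Eq.~(\ref{kin}) shows that $\delta n$ can grow by about $4\kappa G_Fn_\nu\chi/(\Delta+|V|)\sim10^2\kappa\chi$ e-folds, evaluated at $T_*$. This is at most a few for the abundances in Table~\ref{tab}. An initial asymmetry of $10^{-9}$ would need about fifteen e-folds to matter.

\subsection{Phenomenological aspects and further gains}

The scalars can be emitted in meson decays. At $M=150$ MeV the pion modes are closed. For the kaon \cite{berryman},
\begin{equation}
\Gamma(K\to e\nu\phi)=\frac{\lambda^2G_F^2|V_{us}|^2f_K^2m_K^3}{768\pi^3}
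\left[1+9r-9r^2-r^3+6r(1+r)\ln r\right],\qquad r=\frac{M^2}{m_K^2}.
\end{equation}
At the sextet benchmark the branching ratio is $1.5\times10^{-8}$, below the uncertainty on ${\rm BR}(K\to e\nu)=(1.582\pm0.007)\times10^{-5}$. The muon mode is of the same order, while the NA62 limit is of order $10^{-6}$ \cite{dev}. A dedicated kaon search at the $10^{-8}$ level would test the model.

In a supernova core the scalars decay within microscopic distances and carry no energy away. Self-interacting neutrinos are expected to change the emitted signal little \cite{SN}. At the sextet benchmark the leading neutrino-neutrino refraction vanishes, which should alter collective oscillations. We have not studied this effect.

The triplets conserve lepton flavour and lie above the LHC limit of about 1.1 TeV on doubly charged scalars \cite{atlas}. They shift the muon decay constant by $|\delta G_F/G_F|=Y_T^2v^2/16M_\Xi^2=2.4\times10^{-4}$, which electroweak data allow. The term $-\vartheta^2M_\Xi^2$ in $M^2$ is proportional to $v^4$, so it couples the Higgs boson to the light scalars:
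\begin{equation}
\Gamma(h\to\phi\phi^*)=\frac{6}{16\pi m_h}\left(\frac{4\vartheta^2M_\Xi^2}{v}\right)^2\simeq0.14\ {\rm MeV}.
\end{equation}
This is an invisible branching ratio of 3\%, against a limit of 10.7\% \cite{atlas}.

The scalar interactions conserve lepton number, so they do not erase a baryon asymmetry. Loops of the heavy $N_i$ induce a small expectation value for $\Phi$. It shifts $m_\nu$ by a relative amount of order $g^2M_i^2/16\pi^2M^2\lesssim10^{-2}$, which can be absorbed in $Y_D$.

The construction has two costs. No symmetry protects $M$, and the benchmark needs a cancellation of one part in $10^3$ in $m_0^2-\vartheta^2M_\Xi^2$. Also, we have not retained the keV dark matter candidate or the inflaton of Ref.~\cite{pires}.

\section{Conclusion}

We have constructed a renormalizable low-scale seesaw model in which an eV sterile neutrino is compatible with cosmology at mixings accessible in the laboratory. The secret interaction acts on the active neutrinos and is mediated by scalars near 150 MeV. It enlarges the thermal potential without enlarging the collision rate, so the sterile state stays screened until neutrinos are decoupling.

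Equations (\ref{mainchi}) and (\ref{mainN}) bound the resulting abundance, including the epoch of on-shell scalars and the level crossing. A single scalar lowers the production by a factor of at least 300. A flavour sextet, which has the smallest collision rate for a given potential, lowers it by a factor of at least 1400 for electron mixing and 7000 for muon or tau mixing. With the sextet, the mass and mixing proposed in Ref.~\cite{pires} give $\Delta N_{\rm eff}<0.004$ and $m_{\rm eff}<5$ meV.

A laboratory discovery of an eV sterile neutrino would therefore not require a light boson or a nonstandard early universe. In this model it would point to new scalars within reach of rare kaon decays.

\end{document}
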